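\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{rema}[theo]{Remark}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\PP{{\mathbb P}}
\newcommand\HH{{\mathcal H}}
\newcommand\TT{{\mathcal T}}
\newcommand\DD{{\mathcal D}}
\newcommand\tv{{\tilde v}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\let\pa=\partial
\let\na=\nabla
\let\al=\alpha
\let\om=\omega
\let\f=\frac
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the nonlinear stability of 2-D Couette flow\\ for the compressible Navier--Stokes equations}
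\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Wang and Zhang proved that the Couette flow of the isentropic compressible Navier--Stokes equations on $\T\times\R$ is stable under $H^4$ perturbations of size $\epsilon Re^{-1}$, and that the non-zero modes are amplified at most by a factor $Re^{1/6}$. We give a short proof of this theorem, with the same hypotheses and the same conclusion. It rests on (i) one quadratic form for the linearized system, built on a potential vorticity that is truncated at high frequency; (ii) one product estimate, which lets us treat the nonlinearity as a source; and (iii) one additional vector field, which replaces a hierarchy of mixed energy estimates.
\end{abstract}

\section{Introduction}

We study a viscous isentropic gas in $\T\times\R$, whose density $\rho$ and velocity $u$ obey
\begin{equation}\label{CNS}
\left\{\begin{aligned}
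&\pa_t\rho+\dive(\rho u)=0,\\
&\pa_t(\rho u)+\dive(\rho u\otimes u)+\na\mathcal P(\rho)=\mu\Delta u+(\mu+\mu')\na\dive u.
\end{aligned}\right.
\end{equation}
The pressure $\mathcal P$ is smooth near $1$. As in \cite{LWZ}, the Mach number and $\mathcal P'(1)$ are normalized to $1$, and the viscosities satisfy $\mu>0$, $\mu+\mu'\ge0$. Thus $\nu=2\mu+\mu'\ge\mu$, and $Re=\mu^{-1}$.

The Couette flow is the steady state $\rho=1$, $u=ye_1$. Put
\[
n=\rho-1,\qquad v=(v^1,v^2)=u-ye_1,\qquad d=\dive v,\qquad \om=\curl v=\pa_xv^2-\pa_yv^1 .
\]
With $\na^\perp=(-\pa_y,\pa_x)$ we have $\Delta v=\na d+\na^\perp\om$, and \eqref{CNS} becomes
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\pa_tn+y\pa_xn+d=-\dive(nv),\\
&\pa_tv+y\pa_xv+v^2e_1+\na n-\nu\na d-\mu\na^\perp\om=-v\cdot\na v-f(n)\na n+G,\\
&(n,v)|_{t=0}=(n_{in},v_{in}),
\end{aligned}\right.
\end{equation}
where
\[
f(n)=\f{\mathcal P'(1+n)}{1+n}-1,\qquad g(n)=\f n{1+n},\qquad G=-g(n)\big(\nu\na d+\mu\na^\perp\om\big).
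\]

\subsection{Background and known results}

The transition threshold problem, raised in \cite{TTRD}, asks for exponents $\beta$ such that perturbations of size $Re^{-\beta}$ stay close to a given laminar flow. For the incompressible Couette flow and Sobolev data, $\beta=\f13$ is admissible on $\T\times\R$ \cite{MZ,WZ2}. On $\T\times\R\times\T$, Bedrossian, Germain and Masmoudi \cite{BGM} obtained $\beta=\f32$, and Wei and Zhang \cite{WZ} obtained $\beta=1$.

In a compressible fluid the shear also amplifies sound waves, like $t^{1/2}$, as was observed in the physics literature; see \cite{CRS}. Antonelli, Dolce and Marcati \cite{ADM} proved this for the linearized problem on $\T\times\R$. They showed that viscosity stops the growth at size $\mu^{-1/6}$, after a time of order $\mu^{-1/3}$. Huang, Li and Xu \cite{HLX} proved nonlinear stability with threshold exponent $\f{11}3$, and Li, Wang and Zhang \cite{LWZ} lowered the exponent to $1$. The three-dimensional problem has since been treated in \cite{LWXZ}. On the whole plane, Qi and Yu \cite{QY} reached the exponent $\f56$ for data in $H^4\cap L^1$, by estimating the Green's function.

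The proof in \cite{LWZ} couples twelve energy functionals, weighted by three Fourier multipliers, and estimates the resulting trilinear terms one at a time. Our purpose is to prove the same theorem by a much shorter argument. The only outside inputs are Sobolev's inequalities and the classical local theory.

\subsection{Main result}

Let $\Lambda=(-\Delta)^{1/2}$, and for a function $\phi$ set
\[
\phi_0=\PP_0\phi=\f1{2\pi}\int_\T\phi\,dx,\qquad \phi_{\ne}=\phi-\phi_0,\qquad
\|\phi\|_{\HH^j}^2=\sum_{|\al|\le j}\|(\pa_x,\pa_y+t\pa_x)^\al\phi\|_{L^2}^2 .
\]
The following statement is \cite[Theorem 1.1]{LWZ}. The constant $C_0$ quantifies the hypothesis that the two viscosities are comparable.

\begin{theo}\label{main}
Let $C_0\ge1$. There are $\epsilon,C>0$, depending only on $C_0$ and $\mathcal P$, with the following property. If $0<\mu\le\nu\le\min\{1,C_0\mu\}$ and
\[
\delta:=\|(n_{in},v_{in})\|_{H^4(\T\times\R)}\le\epsilon\mu,
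\]
then \eqref{pert} has a unique global solution with $(n,v)\in C([0,\infty);H^4)$ and $v\in L^2_{loc}([0,\infty);H^5)$. It satisfies
\begin{equation}\label{main-est}
\sup_{t\ge0}\|(n,\Lambda^{-1}d,\om)_0\|_{\HH^3}+\mu^{\f16}\sup_{t\ge0}\|(n,\Lambda^{-1}d,\om)_{\ne}\|_{\HH^3}\le C\delta .
\end{equation}
\end{theo}

\begin{rema}
The proof also gives enhanced dissipation in the form
\[
\|(n,v,\om)_{\ne}\|_{L^2(0,\infty;\HH^3)}\le C\mu^{-\f13}\delta .
\]
On the way to Theorem \ref{main}, \cite[Theorem 2.2]{LWZ} states further bounds for $\om+n-\mu d$ and for $(\Lambda n,d)$. We do not need those auxiliary bounds and do not reprove them. We make no claim about the optimality of the threshold.
\end{rema}

The constants $c,C>0$, and those implicit in $\lesssim$ and $\sim$, depend only on $C_0$ and $\mathcal P$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product of $L^2$. For a normed space $B$, we abbreviate $L^p(0,T;B)$ to $L^pB$.

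\section{Reformulation of the system and main strategy}

\subsection{New formulation}

The mean horizontal velocity $b=v^1_0$ need not stay bounded, but its derivative $\pa_yb=-\om_0$ will. We therefore remove $b$ from the unknowns and put it in the transport operator:
\[
\tv=v-be_1,\qquad V=(n,\tv,\om),\qquad \TT=\pa_t+(y+b)\pa_x .
\]
Note that $\dive\tv=d$ and $\curl\tv=\om_{\ne}$. We have
\[
v\cdot\na v=b\pa_x\tv+\tv\cdot\na\tv-\om_0v^2e_1,\qquad \curl(v\cdot\na v)=b\pa_x\om+\dive(\om\tv).
\]
Apply to the second equation of \eqref{pert} the projection $\Pi(\phi^1,\phi^2)=(\phi^1_{\ne},\phi^2)$ and, separately, the curl. This gives
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\TT n+d=F_1,\\
&\TT\tv+v^2_{\ne}e_1+\na n-\nu\na d-\mu\na^\perp\om_{\ne}=F_2,\\
&\TT\om-d-\mu\Delta\om=F_3+\curl G,
\end{aligned}\right.
\end{equation}
where $F=(F_1,F_2,F_3)$ is given by
\begin{equation}\label{def-F}
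F_1=-\dive(n\tv),\qquad F_2=\Pi\big(-\tv\cdot\na\tv-f(n)\na n+G\big)+\om_0v^2_{\ne}e_1,\qquad F_3=-\dive(\om\tv).
\end{equation}
Apart from $G$, $\om_0v^2_{\ne}e_1$ and the projection $\Pi$, the source $F$ has the form $A(V)\na V$, with $A$ smooth near the origin and $A(0)=0$.

\subsection{Vector fields}

Let $\sigma\in(0,1)$ be a small constant, to be fixed in Section \ref{sec-end}. No implicit constant will depend on it. Set
\[
\tau=\sigma\mu^{\f12},\qquad Z=(Z_1,Z_2,Z_3)=(\pa_x,\ \pa_y+t\pa_x,\ \tau\pa_y),\qquad
\|\phi\|_{X^j}^2=\sum_{|\al|\le j}\|Z^\al\phi\|^2,
\]
and $X=X^3$. The $Z_i$ commute with one another, with $\na$ and with $\PP_0$. The $X^j$ norm dominates the $\HH^j$ norm. It is equivalent to the $H^j$ norm at $t=0$, and at all times for functions of $y$ alone. The field $Z_3$ is included in order to have
\begin{equation}\label{trade}
\|\na\phi\|_{X^2}\lesssim\tau^{-1}\|\phi\|_X
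\end{equation}
uniformly in time.

\begin{lemm}\label{calc}
For $j=2,3$ and $|\al|\le3$,
\[
\|\phi\|_{L^\infty}\lesssim\|\phi\|_{X^2},\qquad \|\phi\psi\|_{X^j}\lesssim\|\phi\|_{X^j}\|\psi\|_{X^j},\qquad
\|[Z^\al,\phi]\psi\|\lesssim\|Z\phi\|_{X^2}\|\psi\|_{X^2}.
\]
If $\Phi$ is smooth near the origin and $\phi,\psi$ are small in $X$, then $\|\Phi(\phi)-\Phi(\psi)\|_X\le C_\Phi\|\phi-\psi\|_X$.
\end{lemm}

\begin{proof}
The map $(x,y)\mapsto(x-ty,y)$ preserves the measure and turns $(Z_1,Z_2)$ into the gradient. Hence $X^2\subset L^\infty$ and $X^1\subset L^4$, uniformly in $t$. The product and commutator bounds follow from Leibniz's rule, with the two factors placed in $L^\infty\times L^2$, $L^4\times L^4$ or $L^2\times L^\infty$.

In each term of the chain rule for $Z^\al\Phi(\phi)$, at most one factor carries more than one derivative. So $\|\Phi(\phi)-\Phi(0)\|_X\le C_\Phi\|\phi\|_X$. Apply this to $\Phi'$ in the identity $\Phi(\phi)-\Phi(\psi)=(\phi-\psi)\int_0^1\Phi'(\psi+s(\phi-\psi))\,ds$.
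\end{proof}

\subsection{Main strategy}

$\bullet$ \underline{A linear estimate that closes at the level of $V$.}
Without viscosity the linearized potential vorticity $\om+n$ is transported. With viscosity its equation contains $\mu\Delta n$, which is too singular at high frequency. The corrected unknown $\om+n-\mu d$ of \cite{ADM,LWZ} ties the vorticity to one more derivative of $(n,v)$. We use instead
\[
q=\om+(1+\nu\Lambda)^{-1}n .
\]
Its equation has only sources that the dissipation of $(n,\Lambda^{-1}d)$ already controls. One quadratic form in $(n,\Lambda^{-1}d,q)$ then covers every frequency, including the zero mode.

The two cross terms in this form are known. One is the shear correction of \cite{ADM}. The other is the cross term of Matsumura and Nishida \cite{MN}, saturated at high frequency as in Danchin \cite{D}; see also \cite{QY}. Our scalar weight is a variant of those in \cite{Zi,BGM,ADM}.

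\smallskip
$\bullet$ \underline{The nonlinearity as a source.}
We follow the scheme, familiar from \cite{WZ}, of inserting the nonlinear terms in a linear space-time estimate. On the non-zero modes, a source in $L^2X$ produces a solution in $L^\infty X$ at the cost $\mu^{-1/3}$. A derivative in $L^2X$ costs $\mu^{-1/2}$, and the solution has size $\mu^{-1/6}\delta$. The product of the three factors is $\delta/\mu$, so the algebra property of $X$ is enough. The weight has to be commuted only with the drift $b\pa_x$.

The self-interaction of the zero mode needs one cubic correction in $L^2$. It combines the two corrections used in \cite[Propositions 5.2 and 6.2]{LWZ}.

\smallskip
$\bullet$ \underline{One unweighted estimate at the top order.}
The bound for $\na n$ in $L^2X$ comes last, from an estimate of Matsumura--Nishida type. Its transport commutator is handled by \eqref{trade}. This takes the place of the mixed estimates of \cite[Section 8]{LWZ}.

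\section{The Fourier multipliers}\label{sec-mult}

Let $\zeta=(k,\eta)\in\mathbb Z\times\R$ be the frequency dual to $(x,y)$, and let $r=|\zeta|$. A dot denotes $\pa_t-k\pa_\eta$, the Fourier transform of $\pa_t+y\pa_x$. Put
\[
\gamma=\f{\dot r}r=-\f{k\eta}{r^2},\qquad \theta=\f{k^2}{r^2},\qquad\text{so that}\qquad \dot\gamma=\theta-2\gamma^2,\quad \gamma^2\le\theta\le1,\quad|\gamma|\le\f12 .
\]
If $k=0$, then $\gamma=\theta=0$. If $k\ne0$, then $r\ge1$.

To a vector $W=(W_1,W_2,W_3)$ with the same shape as $V=(n,\tv,\om)$ we associate
\[
W^\sharp=\big(\hat W_1,\ i\zeta\cdot\hat W_2/r,\ \hat W_3\big).
\]
In this section we drop the hats and write $Y=V^\sharp=(n,a,\om)$, where $a$ is the transform of $\Lambda^{-1}d$. Use $\dive(y\pa_x\tv+v^2_{\ne}e_1)=y\pa_xd+2\pa_xv^2$ and $\pa_xv^2=\pa_x\Delta^{-1}(\pa_yd+\pa_x\om)$. Then \eqref{sys} gives
\begin{equation}\label{ode}
\dot n=-ra+H_1,\qquad \dot a=rn+(\gamma-\nu r^2)a-\f{2\theta}r\om+H_2,\qquad \dot\om=ra-\mu r^2\om+H_3,
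\end{equation}
with $H=\big(F+(0,0,\curl G)-b\pa_xV\big)^\sharp$. In the next two lemmas $H$ is arbitrary.

\subsection{The quadratic form}

Define
\[
\chi=\f1{1+\nu r},\qquad\lambda=\nu r^2\chi^2,\qquad\beta=\f{\gamma-\lambda}r,\qquad\kappa=\f\mu{64\nu},\qquad q=\om+\chi n,
\]
and
\[
e(Y)=|n|^2+|a|^2+\beta\re(n\bar a)+\kappa|q|^2,\qquad \DD(Y)=\lambda|n|^2+\mu r^2\big(|a|^2+|\om|^2\big).
\]
We write $e(Y,H)$ for the Hermitian form associated with $e$. Since
\[
\lambda\le\nu r^2,\qquad \lambda/r\le\tfrac14,\qquad\nu\lambda\le1,
\]
we have $|\beta|\le\f34$, and therefore
\begin{equation}\label{equiv}
e\sim|Y|^2,\qquad \DD\sim\lambda|n|^2+\mu r^2\big(|a|^2+|q|^2\big)\gtrsim\lambda|Y|^2 .
\end{equation}
Only $q$ involves $\om$, so
\begin{equation}\label{pair}
|e(Y,H)|\lesssim|Y||H|,\qquad |e(Y,(0,0,rh))|\le r|q||h|\lesssim\mu^{-\f12}\DD^{\f12}|h| .
\end{equation}
Finally, $\dot\lambda=2\chi\gamma\lambda$, and hence
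\begin{equation}\label{dots}
\dot\chi=-\nu r\gamma\chi^2,\qquad\dot\beta=\f{\theta-3\gamma^2}r+(1-2\chi)\f{\gamma\lambda}r .
\end{equation}
In particular $|\dot\chi|+|\dot\beta|\lesssim1$.

\begin{lemm}\label{form}
Let $\gamma_+=\max\{\gamma,0\}$. There are constants $c_1,C_1>0$ such that every solution of \eqref{ode} satisfies
\[
\dot e+c_1\DD\le(\gamma_++C_1\theta)e+2\re e(Y,H).
\]
\end{lemm}

\begin{proof}
The source contributes exactly $2\re e(Y,H)$ to $\dot e$, so we may take $H=0$. Let $e_*=e-\kappa|q|^2$. From \eqref{ode},
\begin{align*}
(|n|^2+|a|^2)^{\displaystyle\cdot}&=2(\gamma-\nu r^2)|a|^2-\f{4\theta}r\re(a\bar\om),\\
(\re(n\bar a))^{\displaystyle\cdot}&=r(|n|^2-|a|^2)+(\gamma-\nu r^2)\re(n\bar a)-\f{2\theta}r\re(n\bar\om).
\end{align*}
As $\beta r=\gamma-\lambda$, these give
\[
\dot e_*+\lambda|n|^2+(2\nu r^2-\lambda)|a|^2=\gamma e_*+(\dot\beta-\nu r^2\beta)\re(n\bar a)-\f{2\theta}r\re\big((2a+\beta n)\bar\om\big).
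\]
By \eqref{dots} and $\lambda/r\le\nu r$, we have $|\dot\beta-\nu r^2\beta|\le2\theta+2\nu r|\gamma|+\nu r\lambda$. Since $\nu\gamma^2\le\theta$ and $\nu\lambda\le1$,
\[
2\nu r|\gamma||n||a|\le\tfrac14\nu r^2|a|^2+4\theta|n|^2,\qquad \nu r\lambda|n||a|\le\tfrac12\nu r^2|a|^2+\tfrac12\lambda|n|^2 .
\]
Therefore
\begin{equation}\label{acoustic}
\dot e_*+\tfrac12\lambda|n|^2+\tfrac14\nu r^2|a|^2\le\gamma e_*+C\theta|Y|^2 .
\end{equation}
Next, $1-\chi=\nu r\chi$ gives
\[
\dot q+\mu r^2q=\nu r^2\chi a+(\mu r^2\chi+\dot\chi)n .
\]
The right side is at most $2\nu r^2\chi(|n|+|a|)$ in modulus, because $|\gamma|\le r$. By Young's inequality,
\[
(|q|^2)^{\displaystyle\cdot}+\mu r^2|q|^2\le\f{8\nu}\mu\lambda\big(|n|^2+|a|^2\big).
\]
Multiply by $\kappa$. The right side becomes at most $\f18\lambda|n|^2+\f18\nu r^2|a|^2$. Adding \eqref{acoustic} and using \eqref{equiv} finishes the proof.
\end{proof}

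\subsection{The weight}

For $k\ne0$ let $s=-\eta/k$. Then $\dot s=1$, $\gamma=s/(1+s^2)$ and $\theta=1/(1+s^2)$. Let $L=C_2\mu^{-1/3}$ with a constant $C_2\ge1$, and define
\[
m(s)=\exp\int_s^\infty\Big(\gamma_+(s')+C_1\theta(s')+\f1L\Big)\mathbf 1_{|s'|\le L}\,ds' .
\]

\begin{lemm}\label{weight}
For a suitable $C_2$ and all $k\ne0$, we have $1\le m\lesssim\mu^{-1/3}$ and $|\dot m|\lesssim m$. Moreover, every solution of \eqref{ode} satisfies
\[
(me)^{\displaystyle\cdot}+c\,m\big(\DD+\mu^{\f13}|Y|^2\big)\le2m\re e(Y,H).
\]
\end{lemm}

\begin{proof}
The bound on $\dot m$ is clear, and direct integration gives $1\le m\le(1+L^2)^{1/2}\exp(\pi C_1+2)$. For $|s|\le L$, the differential inequality follows from Lemma \ref{form} and the identity $\dot m=-(\gamma_++C_1\theta+L^{-1})m$.

For $|s|>L$, we have $\dot m=0$ and $\gamma_++C_1\theta\le(1+C_1)C_2^{-1}\mu^{1/3}$. In this region $r\ge\mu^{-1/3}$. As $\lambda$ increases with $r$, we get $\lambda\ge(1+C_0)^{-2}\mu^{1/3}$. By \eqref{equiv}, $\DD\ge c\mu^{1/3}e$ with $c$ independent of $C_2$. For large $C_2$, half of $c_1\DD$ thus absorbs $(\gamma_++C_1\theta)e$, and the other half controls $\DD+\mu^{1/3}|Y|^2$.
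\end{proof}

\section{Construction of the energy functional}

Consider a solution on $[0,T]$ with $(n,v)\in C([0,T];H^4)$ and $v\in L^2H^5$. Define
\begin{align*}
E_0&=\|V_0\|_{L^\infty H^3}+\mu^{\f12}\|\pa_yV_0\|_{L^2H^2},\\
E_1&=\|V\|_{L^\infty X}+\mu^{\f16}\|V_{\ne}\|_{L^2X}+\mu^{\f12}\|\na V\|_{L^2X}+\mu^{\f12}\|(\na n,d)\|_{L^\infty X}+\mu\|\na d\|_{L^2X},\\
E&=E_0+\mu^{\f16}E_1 .
\end{align*}
At $t=0$ we have $\|V\|_X+\|(\na n,d)\|_X\lesssim\delta$. Theorem \ref{main} will follow from the next estimate.

\begin{prop}\label{apriori}
If $\sigma$ is small enough and
\begin{equation}\label{boot}
E\le\sigma^2\mu,
\end{equation}
then $E\lesssim\delta+\sigma E$.
\end{prop}

We assume \eqref{boot}, with $\sigma$ small, until the end of Section \ref{sec-top}. In particular $E_1\le\sigma^2\mu^{5/6}$, so the composition estimate of Lemma \ref{calc} applies to $V$ and $V_0$.

The regularity of the solution justifies the energy identities below. Indeed, in the coordinates $(x-ty,y)$ we have $Z^\al V\in L^2H^1\cap H^1(0,T;H^{-1})$ for $|\al|\le3$. For the transport equation of $\na Z^\al n$, one mollifies and uses Friedrichs' commutator lemma as usual.

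For $|\al|\le3$, the vector $Z^\al V$ solves \eqref{sys}, with the same $\TT$ and with $(F,G)$ replaced by $(F^\al,Z^\al G)$, where
\[
F^\al=Z^\al F+[\TT,Z^\al]V .
\]

\begin{lemm}\label{source}
For $|\al|\le3$,
\[
\|[\TT,Z^\al]\phi\|\lesssim\tau\|\phi_{\ne}\|_X,\qquad\|G\|_{L^2X}\lesssim E_1^2,\qquad\|F^\al\|_{L^2L^2}\lesssim\sigma\mu^{\f13}E_1 .
\]
\end{lemm}

\begin{proof}
The operator $\pa_t+y\pa_x$ commutes with $Z_1$ and $Z_2$, and its commutator with $Z_3$ is $-\tau\pa_x$. Hence
\[
[\TT,Z^\al]\phi=-\al_3\tau\pa_xZ^{\al-(0,0,1)}\phi-[Z^\al,b]\pa_x\phi .
\]
Since $\|Zb\|_{X^2}\lesssim\|\om_0\|_{H^2}\le E\le\tau$, Lemma \ref{calc} gives the first bound. The same lemma and \eqref{def-F} give
\begin{align*}
\|G\|_{L^2X}&\lesssim\mu\|n\|_{L^\infty X}\|\na(d,\om)\|_{L^2X}\lesssim E_1^2,\\
\|F\|_{L^2X}&\lesssim\|V\|_{L^\infty X}\big(\|\na V\|_{L^2X}+\|V_{\ne}\|_{L^2X}\big)+\|G\|_{L^2X}\lesssim\mu^{-\f12}E_1^2 .
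\end{align*}
Thus $\|F^\al\|_{L^2L^2}\lesssim(\mu^{-1/2}E_1+\tau\mu^{-1/6})E_1\lesssim\sigma\mu^{1/3}E_1$.
\end{proof}

\section{Energy estimate of the non-zero modes}

\begin{prop}\label{nonzero}
Under \eqref{boot},
\[
\|V_{\ne}\|_{L^\infty X}+\mu^{\f16}\|V_{\ne}\|_{L^2X}+\mu^{\f12}\|\na(\tv,\om)_{\ne}\|_{L^2X}\lesssim\mu^{-\f16}\delta+\sigma E_1 .
\]
\end{prop}

\begin{proof}
Fix $|\al|\le3$ and let $W=Z^\al V_{\ne}$. For $k\ne0$, let $M(k,\eta)$ be the Hermitian $4\times4$ matrix of the form $\hat W\mapsto m\,e(W^\sharp)$. We also write $M$ for the corresponding Fourier multiplier. Since $W_3=\curl W_2$ and $r\ge1$, we have $|W^\sharp|\sim|\hat W|$. Hence
\begin{equation}\label{coer}
\|W\|^2\lesssim\la MW,W\ra\lesssim\mu^{-\f13}\|W\|^2,\qquad \mu r^2|(\hat W_2,\hat W_3)|^2\lesssim\DD(W^\sharp).
\end{equation}

We first treat the drift, by a commutator argument like that of \cite[Lemma 3.3]{LWZ}. The entries of $M/m$ are polynomials in $\beta$, $\chi$ and $\zeta/r$. These three symbols are bounded, and so are their dot derivatives. By Lemma \ref{weight},
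\[
|k\pa_\eta M|=|\dot M|\lesssim\mu^{-\f13}.
\]
The operator $b\pa_x$ is skew-adjoint, so $2\re\la MW,b\pa_xW\ra=\la[M,b]\pa_xW,W\ra$. For each $k$, the Fourier kernel of $[M,b]\pa_x$ is a constant multiple of
\[
k\big(M(k,\eta)-M(k,\eta')\big)\hat b(\eta-\eta'),
\]
which is $O(\mu^{-1/3}|\hat\om_0(\eta-\eta')|)$. Young's convolution inequality and $\|\hat\om_0\|_{L^1}\lesssim\|\om_0\|_{H^1}\le\sigma^2\mu$ give
\begin{equation}\label{drift}
|\re\la MW,b\pa_xW\ra|\lesssim\sigma^2\mu^{\f23}\|W\|^2 .
\end{equation}

Now apply Lemma \ref{weight} to $Y=W^\sharp$, integrate in $\eta$ and sum over $k\ne0$. As $m\ge1$, the drift term \eqref{drift} is absorbed by the dissipation for small $\sigma$. By \eqref{pair}, the other two sources contribute, at each frequency, at most
\[
Cm\Big(|Y||\widehat{F^\al}|+\mu^{-\f12}\DD^{\f12}|\widehat{Z^\al G}|\Big).
\]
Young's inequality and $1\le m\lesssim\mu^{-1/3}$ yield
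\[
\f d{dt}\la MW,W\ra+c\big(\mu^{\f13}\|W\|^2+\mu\|\na(W_2,W_3)\|^2\big)\lesssim\mu^{-\f23}\|F^\al\|^2+\mu^{-\f43}\|Z^\al G\|^2 .
\]
By Lemma \ref{source}, the time integral of the right side is $\lesssim\sigma^2E_1^2+\mu^{-4/3}E_1^4\lesssim\sigma^2E_1^2$. We conclude by \eqref{coer} and summation over $\al$.
\end{proof}

\section{Energy estimate of the zero mode}

Write $z=v^2_0$ and identify $V_0$ with $(n_0,z,\om_0)$.

\begin{prop}\label{zero}
Under \eqref{boot},
\[
E_0+\mu^{\f12}\|\pa_y(z,\om_0)\|_{L^2H^3}\lesssim\delta+\sigma E .
\]
\end{prop}

\begin{proof}
\emph{Step 1. The sources.}
Averaging \eqref{sys} in $x$ gives
\begin{equation}\label{sys0}
\left\{\begin{aligned}
&\pa_tn_0+\pa_yz=S_1+R_1,\\
&\pa_tz+\pa_yn_0-\nu\pa_y^2z=S_2+R_2,\\
&\pa_t\om_0-\pa_yz-\mu\pa_y^2\om_0=S_3+R_3-\pa_yG^1_0,
\end{aligned}\right.
\end{equation}
where $S$ is the self-interaction of the zero mode,
\[
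S=-\Big(\pa_y(n_0z),\ \ z\pa_yz+f(n_0)\pa_yn_0+\nu g(n_0)\pa_y^2z,\ \ \pa_y(\om_0z)\Big).
\]
Because $\PP_0(A(V_0)\na V)=A(V_0)\na V_0$, the remainder $R$ consists of components of
\[
\PP_0\big[(A(V)-A(V_0))\na V\big]\qquad\text{and}\qquad-\PP_0\big[(g(n)-g(n_0))(\nu\pa_yd+\mu\pa_x\om)\big].
\]
Lemmas \ref{calc} and \ref{source} give
\begin{equation}\label{src0}
\begin{aligned}
\|R\|_{L^1H^3}&\lesssim\|V_{\ne}\|_{L^2X}\big(\|\na V\|_{L^2X}+\mu\|\na d\|_{L^2X}\big)\lesssim\mu^{-\f23}E_1^2\le\mu^{-1}E^2,\\
\|S\|_{L^2H^2}&\lesssim E_0\big(\mu^{-\f12}E_0+E_1\big)\lesssim\mu^{-\f12}E^2,\\
\|S\|_{L^2H^3}&\lesssim\mu^{-\f12}E_0E_1\le\mu^{-\f23}E^2,\\
\|G_0\|_{L^2H^3}&\lesssim E_1^2\le\mu^{-\f13}E^2 .
\end{aligned}
\end{equation}

\emph{Step 2. The linear estimate.}
For $k=0$ we have $r=|\eta|$ and $V_0^\sharp=(\hat n_0,i\sgn(\eta)\hat z,\hat\om_0)$. Define $S^\sharp$ from $S$ in the same way. Let $Y_j=(i\eta)^jV_0^\sharp$ and
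\[
I^2=\sum_{j=0}^3\Big(\sup_{t\le T}\int_\R|Y_j|^2\,d\eta+\int_0^T\!\!\int_\R\DD(Y_j)\,d\eta\,dt\Big).
\]
Since $\lambda\ge\mu r^2/(1+r)^2$, the left side of the proposition is $\lesssim I$.

Apply Lemma \ref{form}, with $\gamma=\theta=0$, to each $Y_j$. By \eqref{pair} and \eqref{src0}, the terms $R$ and $\pa_yG_0^1$ contribute at most
\[
CI\big(\|R\|_{L^1H^3}+\mu^{-\f12}\|G_0\|_{L^2H^3}\big)\lesssim I\mu^{-1}E^2 .
\]
For $S$ and $1\le j\le3$, use $|Y_j|\lesssim\lambda^{-1/2}\DD(Y_j)^{1/2}$ and $\lambda^{-1/2}=\nu^{-1/2}r^{-1}+\nu^{1/2}$. The contribution is at most
\[
CI\big(\mu^{-\f12}\|S\|_{L^2H^2}+\mu^{\f12}\|S\|_{L^2H^3}\big)\lesssim I\mu^{-1}E^2 .
\]
Consequently
\begin{equation}\label{IJ}
I^2\lesssim\delta^2+I\mu^{-1}E^2+\sup_{t\le T}|J(t)|,\qquad J(t)=\int_0^t\!\!\int_\R\re e(V_0^\sharp,S^\sharp)\,d\eta\,dt' .
\end{equation}
It suffices to prove $|J|\lesssim E^3$. Indeed, \eqref{IJ} and \eqref{boot} then give $I\lesssim\delta+\mu^{-1}E^2+E^{3/2}\lesssim\delta+\sigma E$.

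\smallskip
\emph{Step 3. The cubic term.}
For $k=0$ we have $|\beta|\le\nu r$ and $|1-\chi|\le\nu r$. Replacing $(\beta,\chi)$ by $(0,1)$ in $e$ therefore changes $J$ by at most
\[
C\nu\|\pa_yV_0\|_{L^2L^2}\|S\|_{L^2L^2}\lesssim E^3 .
\]
Put $w=n_0+\om_0$. After this replacement, Plancherel's theorem and integration by parts turn the inner integral in $J$ into
\[
\int_\R\big(n_0S_1+zS_2+\kappa w(S_1+S_3)\big)\,dy=-\int_\R Q(n_0,w)\,\pa_yz\,dy+\nu\int_\R\pa_y\big(g(n_0)z\big)\pa_yz\,dy,
\]
where
\[
Q(n,w)=\f{n^2}2-\int_0^nf(n')\,dn'+\f\kappa2w^2=O(n^2+w^2).
\]
The time integral of the viscous term is $\lesssim\nu E\|\pa_yV_0\|_{L^2L^2}^2\lesssim E^3$.

The term containing $Q$ is a time derivative, up to acceptable errors. Let $\Psi(n,w)=\int_0^nQ(n',w)\,dn'$, so that $\pa_n\Psi=Q$ and $\pa_w\Psi=\kappa nw$. The first and third equations of \eqref{sys0} give
\begin{align*}
\int_\R Q\,\pa_yz\,dy+\f d{dt}\int_\R\Psi(n_0,w)\,dy
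&=\int_\R\Big((Q+\kappa n_0w)(S_1+R_1)+\kappa n_0w(S_3+R_3)\Big)dy\\
&\quad-\kappa\int_\R\pa_y(n_0w)\big(\mu\pa_y\om_0-G_0^1\big)\,dy .
\end{align*}
We have $|S_1|+|S_3|\lesssim|V_0||\pa_yV_0|$ and $\|V_0\|_{L^\infty}^2\lesssim\|V_0\|\|\pa_yV_0\|$. So the right side is bounded by a constant times
\[
\|V_0\|^2\|\pa_yV_0\|^2+\|V_0\|_{H^1}^2\|R\|+\|V_0\|_{H^1}\|\pa_yV_0\|\big(\mu\|\pa_yV_0\|+\|G_0\|\big).
\]
By \eqref{src0} and \eqref{boot}, its time integral is $\lesssim\mu^{-1}E^4+E^3\lesssim E^3$. Finally $|\Psi|\lesssim|V_0|^3$, so $|\int\Psi\,dy|\lesssim E^3$ at every time. This proves $|J|\lesssim E^3$.
\end{proof}

\section{Higher order energy estimate of the compressible part}\label{sec-top}

\begin{prop}\label{top}
Under \eqref{boot},
\[
\mu^{\f12}\|(\na n,d)\|_{L^\infty X}+\mu^{\f12}\|\na n\|_{L^2X}+\mu\|\na d\|_{L^2X}\lesssim\delta+\|n\|_{L^\infty X}+\mu^{\f12}\|\na\tv\|_{L^2X}+\sigma E_1 .
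\]
\end{prop}

\begin{proof}
Fix $|\al|\le3$ and let $(N,U,D)=Z^\al(n,\tv,d)$. The first equation for $Z^\al V$ and the divergence of the second read
\begin{equation}\label{ND}
\TT N+D=F_1^\al,\qquad\TT D+(2-\om_0)\pa_xU^2+\Delta N-\nu\Delta D=\dive F_2^\al .
\end{equation}
For $\na N$ we keep the full transport term. Applying $Z^\al\na$ to the continuity equation gives
\begin{equation}\label{gradN}
(\TT+\tv\cdot\na)\na N+\pa_xN\,e_2+\na D=K,
\end{equation}
where
\[
K=-Z^\al\big(\pa_xn\na v^1+\pa_yn\na v^2+\na(nd)\big)+[\TT,Z^\al]\na n-[Z^\al,\tv]\cdot\na(\na n).
\]
By Lemma \ref{calc} and \eqref{trade}, the last commutator is $\lesssim\tau^{-1}\|\tv\|_X\|\na n\|_X$ in $L^2$. Also $\|\na v\|_X=\|(d,\om)\|_X\lesssim\mu^{-1/2}E_1$. With Lemmas \ref{calc} and \ref{source} we obtain
\begin{equation}\label{Kest}
\|K\|_{L^2L^2}+\|d\,\na N\|_{L^2L^2}\lesssim\big(\mu^{-\f12}E_1+\tau+\tau^{-1}E_1\big)\mu^{-\f12}E_1\lesssim\sigma\mu^{-\f12}E_1 .
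\end{equation}

Let $\Theta=\f12\|(\na N,D)\|^2-2\la N,D\ra$. Use \eqref{gradN} for $\|\na N\|^2$, and \eqref{ND} for the other two terms. This gives
\begin{align*}
\f{d\Theta}{dt}+2\|\na N\|^2+\nu\|\na D\|^2
&=-\la\pa_xN,\pa_yN\ra+2\nu\la\na N,\na D\ra\\
&\quad+2\|D\|^2-\la(2-\om_0)\pa_xU^2,D-2N_{\ne}\ra\\
&\quad-2\la F_1^\al,D\ra-\la F_2^\al,\na(D-2N)\ra+\la K+\tfrac12d\,\na N,\na N\ra .
\end{align*}
Since $\nu\le1$, the first line on the right is at most
\[
\big(\tfrac12+\tfrac43\nu\big)\|\na N\|^2+\tfrac34\nu\|\na D\|^2\le\tfrac{11}6\|\na N\|^2+\tfrac34\nu\|\na D\|^2 .
\]
In the other two lines use $\|D\|\lesssim\|\na U\|$, $\|N_{\ne}\|\le\|\na N\|$, $|\om_0|\lesssim1$ and Young's inequality. We find
\[
\f{d\Theta}{dt}+c\big(\|\na N\|^2+\mu\|\na D\|^2\big)\lesssim\|\na U\|^2+\mu^{-1}\|F^\al\|^2+\|K\|^2+\|d\,\na N\|^2 .
\]
Moreover $\Theta\ge\f14\|(\na N,D)\|^2-4\|N\|^2$ and $\Theta(0)\lesssim\delta^2$. Multiply by $\mu$, integrate in time and sum over $\al$. Lemma \ref{source} and \eqref{Kest} then give the result.
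\end{proof}

\section{Proof of the main result}\label{sec-end}

\begin{proof}[\textbf{Proof of Proposition \ref{apriori}}]
Propositions \ref{nonzero} and \ref{zero} give $E_0\lesssim\delta+\sigma E$ and
\[
\|V\|_{L^\infty X}+\mu^{\f16}\|V_{\ne}\|_{L^2X}+\mu^{\f12}\|\na(\tv,\om)\|_{L^2X}\lesssim\mu^{-\f16}(\delta+\sigma E).
\]
Inserting this in Proposition \ref{top} gives the same bound for the remaining terms of $E_1$. Hence $E\lesssim\delta+\sigma E$.
\end{proof}

We use the classical local theory in the following form. Fix $r_0\in(0,\f14)$ such that $\mathcal P$ is smooth and $\mathcal P'>0$ on $[1-2r_0,1+2r_0]$.
\begin{quote}
\emph{If $(n_{in},v_{in})\in H^4$ and $\|n_{in}\|_{L^\infty}\le r_0$, then \eqref{pert} has a unique solution with $(n,v)\in C([0,T];H^4)$ and $v\in L^2H^5$. The time $T>0$ depends only on $\mu$, $\nu$, $\mathcal P$ and an upper bound for $\|(n_{in},v_{in})\|_{H^4}$.}
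\end{quote}
In the coordinates $(x-ty,y)$ the unbounded coefficient $y$ disappears. For $t\le1$, the system is then a transport equation for $n$ coupled with a uniformly parabolic system for $v$. This is the setting of \cite{VK,MN}. The usual iteration, bounded in $H^4$ and contracting in $L^2$, applies on $\T\times\R$ as it does on the whole space.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $[0,T^*)$ be the maximal interval of existence. The quantity $E=E(T)$ is continuous on it, and $E(0)\lesssim\delta$. Fix $\sigma$ so small that Proposition \ref{apriori} applies, that its term $\sigma E$ can be absorbed, and that \eqref{boot} implies $\|n\|_{L^\infty}\le r_0$. There is then a constant $C_*$ such that $E(0)\le C_*\delta$, and such that \eqref{boot} implies $E(T)\le C_*\delta$. Take $\epsilon=\sigma^2/(2C_*)$. By continuity,
\begin{equation}\label{final}
E(T)\le C_*\delta\qquad\text{for all }T<T^* .
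\end{equation}

Suppose that $T^*<\infty$. We have $\|\phi\|_{H^3}\lesssim(1+t)^3\|\phi\|_X$. So \eqref{final} bounds $n$, $\na n$, $\tv$, $d$ and $\om$ in $H^3$ on $[0,T^*)$. This controls the $H^4$ norm of $(n,v)$, except for $\|b\|$. But
\[
\pa_tb=-v_0^2-\mu\pa_y\om_0-\PP_0(\tv\cdot\na v^1)+G_0^1
\]
belongs to $L^2(0,T^*;L^2)$, again by \eqref{final}. Thus $(n,v)$ stays bounded in $H^4$, with $\|n\|_{L^\infty}\le r_0$. The local theory continues the solution beyond $T^*$, a contradiction.

Hence $T^*=\infty$. Finally, $\Lambda^{-1}d=\Lambda^{-1}\dive\tv$, and $\Lambda^{-1}\dive$ is a Fourier multiplier of norm one. Therefore \eqref{final} implies \eqref{main-est}.
\end{proof}

\end{document}
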